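\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\map}{\Phi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{A short proof that solid angles give Seifert hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
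Borodzik, Dangskul and Ranicki proved that the non-zero regular level sets of the solid angle map $\map$ of a closed
oriented manifold $M^n\subset\R^{n+2}$ are Seifert hypersurfaces for $M$. We give a short proof by showing that
$\dist(\cdot,M)\,e^{2\pi i\map}$ is a $C^1$ submersion near $M$. The hypersurfaces turn out to be $C^1$ at the
boundary, but in general not $C^2$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Seifert hypersurface} for a closed oriented manifold $M^n\subset\R^{n+2}$ is a compact oriented hypersurface,
not necessarily connected, whose boundary is $M$. For links in $\R^3$, Seifert \cite{Seifert} built one from a diagram.
In higher dimensions existence is due to Erle \cite{Erle}. One takes a regular level set of a map from the complement
of $M$ to the circle, but only the homotopy class of this map is specified.

Magnetostatics suggests a preferred map. The field of a current in a closed wire has a multivalued potential, whose
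value at $x$ is the solid angle under which the wire is seen from $x$; see Maxwell \cite{Maxwell}. The solid angle makes
sense in every dimension and, after normalization, gives a map $\map\colon\R^{n+2}\setminus M\to\R/\Z$.
Dangskul \cite{Dee} for $n=1$, and Borodzik, Dangskul and Ranicki \cite[Theorem 1.1]{BDR} for all $n$, showed that its
level sets are Seifert hypersurfaces. The difficulty lies in controlling $\map$ close to $M$.

We give a short proof of their theorem in the following, slightly stronger, form. Write $\Sec_x(y)=(y-x)/\|y-x\|$ and
let $\sigma_k$ be the volume of the unit sphere $S^k$. Volume means Hausdorff measure.

\begin{theorem}\label{thm:main}
Let $M\subset\R^{n+2}$ be a smooth closed oriented submanifold of dimension $n\ge1$, and let $\map$ be its solid angle map.
\begin{itemize}
\item[(a)] If $x\notin M$ and $(0,\ldots,0,1)\notin\Sec_x(M)$, then, modulo $1$,
\begin{multline*}
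\map(x)=\frac{1}{\sigma_{n+1}}\int_M\frac{1}{\|y-x\|^{n+1}}\,\lambda\left(\frac{y_{n+2}-x_{n+2}}{\|y-x\|}\right)\cdot\\
\sum_{j=1}^{n+1}(-1)^{j+1}(y_j-x_j)\,dy_1\wedge\ldots\wedge\widehat{dy_j}\wedge\ldots\wedge dy_{n+1},
\end{multline*}
where $\lambda(s)=(-1)^n(1-s^2)^{-(n+1)/2}\int_{-1}^s(1-\tau^2)^{(n-1)/2}d\tau$, extended by continuity to $s=-1$.
\item[(b)] If $t\neq0$ is a non-critical value, then $\map^{-1}(t)$ is a real analytic hypersurface with closure
$\Sigma_t=\map^{-1}(t)\cup M$. This closure is a Seifert hypersurface for $M$, and it is a $C^1$ submanifold of
$\R^{n+2}$, boundary included.
\item[(c)] For every $t\neq0$, critical or not, $\map^{-1}(t)$ has finite $(n+1)$--dimensional volume.
\end{itemize}
\end{theorem}

\begin{remark}
Formula (a) is the one derived in \cite[Section 2]{BDR}. In the introduction of that paper it is printed without the factor
$1/\sigma_{n+1}$ and with the opposite sign inside $\lambda$. The closure in (b) is called `smooth up to boundary' there;
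what is proved is that it is a topological submanifold with smooth interior. The phrase cannot mean more than we assert
in (b), because $\Sigma_t$ need not be $C^2$ at the boundary; see Proposition~\ref{prop:sharp}.
\end{remark}

In \cite{BDR} the derivatives of $\map$ are estimated by differentiating formula (a). Its integrand has a pole in one
direction, which has to be moved away from $\Sec_x(M)$ uniformly in $x$. The integral is then estimated scale by scale, and
the fibration near $M$, the volume of its fibers and their closures are treated one after another.
Two changes remove most of this work. First, we differentiate \emph{before} applying Stokes' formula. This gives the
Biot--Savart integral, which has no preferred direction and can be compared with that of the tangent plane by one
pointwise estimate. Second, we study the single function
\begin{equation}\label{eq:Psi}
\Psi\colon\R^{n+2}\to\C,\qquad \Psi(x)=\dist(x,M)\,e^{2\pi i\map(x)},\qquad \Psi|_M=0,
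\end{equation}
instead of the individual level sets. The estimate shows that $\Psi$ is a $C^1$ submersion near $M$. As $\Sigma_t$ is the
preimage of a closed ray, the inverse function theorem describes it completely near $M$. We assume neither the existence
of a Seifert hypersurface nor the triviality of the normal bundle.

The ingredients have earlier sources. Comparing $M$ with its tangent plane, and integrating the error along normal rays,
are ideas of \cite{BDR}, where the error is $O(r^{-\theta})$ at distance $r$ from $M$, for some $\theta<1$. For $n=1$ the
Biot--Savart formula for $d\map$ is classical \cite{Maxwell}. In that dimension Binysh and Alexander \cite{BA} describe
the solid angle near a knot. Sok and Solovej \cite{SS}, whose approach is the closest to ours, analyze the Biot--Savart
field near a knot and note that almost all level sets of its potential are Seifert surfaces. The higher-dimensional
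Biot--Savart integral and its logarithmic divergence are known in vortex dynamics, see Shashikanth \cite{Shashikanth} and
Khesin \cite{Khesin}; for Riemannian versions of the integral see \cite{Badran,CM}. Obtaining a Seifert hypersurface
from the argument of a complex defining function is familiar from Milnor \cite{Milnor}. What we add is the
$C^1$ regularity of \eqref{eq:Psi}, and the deduction of the theorem from it.

The paper is arranged as follows. Section~\ref{sec:definition} introduces $\map$ and expresses $\map$ and $d\map$ by
integrals over $M$, proving part (a). Section~\ref{sec:examples} treats a linear subspace and a circle.
In Section~\ref{sec:estimate} we estimate $d\map$ near $M$, and in Section~\ref{sec:normalform} we apply the estimate to
$\Psi$. Parts (b) and (c) are proved in Section~\ref{sec:seifert}.

\section{The map $\map$ and its differential}\label{sec:definition}

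Let $e_1,\ldots,e_{n+2}$ be the standard basis of $\R^{n+2}$. On $\R^{k+1}$ consider the $k$--form
\[\omega_k=\det(u,\cdot,\ldots,\cdot)=\sum_{j=1}^{k+1}(-1)^{j+1}u_j\,du_1\wedge\ldots\wedge\widehat{du_j}\wedge\ldots\wedge du_{k+1},\]
which restricts to the volume form of $S^k$. For a map $h$ into $\R^{k+1}$ and a real function $f$ we have
\begin{equation}\label{eq:homogeneous}
(fh)^*\omega_k=f^{k+1}h^*\omega_k,
\end{equation}
since the terms containing $df$ are parallel to the first column of the determinant. In particular, the closed form
$\Omega_x=\Sec_x^*\omega_{n+1}$ on $\R^{n+2}\setminus\{x\}$ is given at the point $y$ by
\[\Omega_x=\det\bigl(K(y-x),\cdot,\ldots,\cdot\bigr),\qquad\text{where } K(z)=\frac{z}{\|z\|^{n+2}}.\]

Let $x\notin M$. As $H_n(\R^{n+2}\setminus\{x\};\Z)=0$, the cycle $M$ bounds a smooth singular integral chain $\Gamma$
that misses $x$.

\begin{definition}
The \emph{solid angle} of $M$ at $x$ is $\displaystyle\map(x)=\frac{1}{\sigma_{n+1}}\int_\Gamma\Omega_x\bmod 1$.
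\end{definition}

Two choices of $\Gamma$ differ by a cycle. Its image under $\Sec_x$ is homologous to an integer multiple of $S^{n+1}$, so
$\map(x)$ is well defined. Taking for $\Gamma$ a Seifert hypersurface gives the definition in \cite{BDR}.

\begin{lemma}\label{lem:analytic}
The map $\map$ is real analytic, and $\map(x)\to0$ as $\|x\|\to\infty$.
\end{lemma}
\begin{proof}
One chain $\Gamma$ serves for all $x$ outside its compact support. There $\int_\Gamma\Omega_x$ is harmonic in $x$ and tends
to $0$ at infinity, because the components of $K$ have these two properties.
\end{proof}

\subsection{$\map$ as an integral over $M$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The substitution $\tau=-1+(1+s)q$ gives
\[\lambda(s)=(-1)^n(1-s)^{-(n+1)/2}\int_0^1q^{(n-1)/2}\bigl(2-(1+s)q\bigr)^{(n-1)/2}dq,\]
so $\lambda$ is smooth on $[-1,1)$. Hence $\eta=\lambda(u_{n+2})\,\omega_n$, with $\omega_n$ written in the variables
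$u_1,\ldots,u_{n+1}$, is a smooth form on $S^{n+1}\setminus\{e_{n+2}\}$. Away from the poles write
$u=(\sqrt{1-s^2}\,a,s)$ with $a\in S^n$. In these coordinates the volume form and, by \eqref{eq:homogeneous}, the form
$\eta$ are
\[\omega_{n+1}=(1-s^2)^{(n-1)/2}\,a^*\omega_n\wedge ds,\qquad
\eta=(-1)^n\left(\int_{-1}^s(1-\tau^2)^{(n-1)/2}d\tau\right)a^*\omega_n.\]
Thus $d\eta=\omega_{n+1}$, by continuity also at $-e_{n+2}$.

By assumption $M$ misses the half-line $x+[0,\infty)e_{n+2}$. The complement of this half-line is star-shaped about
$x-e_{n+2}$, so we can choose $\Gamma$ inside it. Stokes' formula gives $\int_\Gamma\Omega_x=\int_M\Sec_x^*\eta$, and by
\eqref{eq:homogeneous} the form $\Sec_x^*\eta$ is the integrand in (a).
\end{proof}

\subsection{$d\map$ as an integral over $M$}

Formula (a) will not be used again. We work instead with the following one.

\begin{lemma}[Biot--Savart Formula]
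For all $x\notin M$ and $v\in\R^{n+2}$,
\begin{equation}\label{eq:BS}
d\map_x(v)=\frac{1}{\sigma_{n+1}}\int_{y\in M}\det\bigl(K(x-y),v,\cdot,\ldots,\cdot\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The coefficients of $\Omega_x$ depend only on $y-x$. Its derivative with respect to $x$ in the direction $v$ is therefore
minus its Lie derivative along the constant field $v$. As $\Omega_x$ is closed, this equals $-d(\iota_v\Omega_x)$.
Integrate over a fixed $\Gamma$, apply Stokes' formula, and use $-K(y-x)=K(x-y)$.
\end{proof}

\section{$d\map$ for a linear subspace and for a circle}\label{sec:examples}

\subsection{The linear subspace}
We evaluate the right hand side of \eqref{eq:BS} for the subspace $\{0\}\times\R^n\subset\R^2\times\R^n$ and the point
$x=re_1$, $r>0$. For $w\in\R^n$ put
\begin{equation}\label{eq:zrho}
z=x-(0,w),\qquad \rho=\|z\|=\sqrt{r^2+\|w\|^2}.
\end{equation}
The integrand is $\det(K(z),v,e_3,\ldots,e_{n+2})=rv_2\,\rho^{-n-2}$. Polar coordinates with $\|w\|=r\tan\alpha$ and the
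recursion $\sigma_{n+1}=2\pi\sigma_{n-1}/n$ give
\begin{equation}\label{eq:flat}
\frac{1}{\sigma_{n+1}}\int_{\R^n}\frac{rv_2}{\rho^{n+2}}\,dw
=\frac{\sigma_{n-1}}{\sigma_{n+1}}\,\frac{v_2}{r}\int_0^{\pi/2}\sin^{n-1}\alpha\,\cos\alpha\,d\alpha=\frac{v_2}{2\pi r}.
\end{equation}

\subsection{The circle}\label{sec:circle}
This example serves only to show that Theorem~\ref{thm:main} is sharp. Let $M$ be the circle $y(s)=(\cos s,\sin s,0)$,
let $p=(1,0,0)$, and let $x=p+r\nu$ for a unit vector $\nu=(\nu_1,0,\nu_3)$ and $0<r<1$. Then
$\det(x-y,\nu,y')=\det(p-y,\nu,y')=\nu_3(1-\cos s)$, so
\begin{equation}\label{eq:circle}
d\map_x(\nu)=\nu_3\,I(x),\qquad I(x)=\frac{1}{4\pi}\int_{-\pi}^{\pi}\frac{1-\cos s}{\|x-y(s)\|^3}\,ds.
\end{equation}
As $x\to p$ the integrand tends to the non-integrable function $1/|4\sin(s/2)|$. By Fatou's lemma $I(x)\to\infty$.
This divergence is obtained from elliptic integrals in \cite[Section 5]{BDR}.

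\section{An estimate for $d\map$ near $M$}\label{sec:estimate}

Return to a general $M$. Orient the normal plane $N_p$ at $p\in M$ so that $N_p\oplus T_pM$ is positively oriented, and let
$J$ be the rotation of $N_p$ by $+\pi/2$.

\begin{lemma}[Tangent Plane Lemma]\label{lem:tangent}
As $r\to0^+$, uniformly in $p\in M$ and in unit vectors $\nu\in N_p$ and $v\in\R^{n+2}$,
\[d\map_{p+r\nu}(v)=\frac{\langle J\nu,v\rangle}{2\pi r}+O(|\ln r|).\]
\end{lemma}
\begin{proof}
After an orientation preserving isometry we have $p=0$, $\nu=e_1$, $J\nu=e_2$, and $e_3,\ldots,e_{n+2}$ is a positive basis
of $T_pM$. Put $x=re_1$. For small $\delta>0$, a neighborhood of $p$ in $M$ is a graph
\[Y(w)=(f(w),w),\quad \|w\|<\delta,\qquad\text{with}\quad f(w)=O(\|w\|^2),\quad Df(w)=O(\|w\|),\]
we have $\|f(w)\|\le\frac12\|w\|$, and the rest of $M$ is at distance at least $\delta$ from $p$. Since $M$ is compact,
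$\delta$ and the implied constants can be chosen independently of $p$ and $\nu$. For $r<\delta/2$, the rest of $M$
contributes $O(1)$ to \eqref{eq:BS}.

Let $z$ and $\rho$ be as in \eqref{eq:zrho}. The distance from $x-Y(w)$ to $z$ is $\|f(w)\|$, which is $O(\rho^2)$ and at most
$\rho/2$. On the segment joining these two points $DK=O(\rho^{-n-2})$, by homogeneity. Consequently
\[K(x-Y)=K(z)+O(\rho^{-n}),\qquad \|K(z)\|=\rho^{-n-1},\qquad \partial_jY=e_{j+2}+O(\rho).\]
By multilinearity, the integrand of \eqref{eq:BS} on the graph is
\[\det\bigl(K(x-Y),v,\partial_1Y,\ldots,\partial_nY\bigr)=rv_2\,\rho^{-n-2}+O(\rho^{-n}).\]
The integral of the first term over $\|w\|\ge\delta$ is $O(r)$, so by \eqref{eq:flat} this term contributes
$v_2/(2\pi r)+O(r)$. For the second term we have
\[\int_{\|w\|<\delta}\rho^{-n}\,dw\le\sigma_{n-1}\int_0^\delta\frac{ds}{\sqrt{r^2+s^2}}=O(|\ln r|).\qedhere\]
\end{proof}

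\section{A normal form for $\map$ near $M$}\label{sec:normalform}

The error in the Tangent Plane Lemma is integrable in $r$, and it tends to zero when multiplied by $r$. These two properties
give the regularity of the function $\Psi$ defined in \eqref{eq:Psi}.

\begin{lemma}[Submersion Lemma]\label{lem:submersion}
The function $\Psi$ is of class $C^1$ near $M$. For each $p\in M$, the differential $d\Psi_p$ vanishes on $T_pM$ and maps $N_p$
onto $\C$ by an orientation preserving isometry.
\end{lemma}
\begin{proof}
The statement is local. Choose a unit normal field $\xi$ over a small ball in $M$, and use the smooth tubular coordinates
$(p,\zeta)\in M\times\C$ given by
\[x=p+(\re\zeta)\,\xi(p)+(\im\zeta)\,J\xi(p).\]
Write $\zeta=re^{2\pi i\phi}$ and $x=p+r\nu$, so that $r=\dist(x,M)$. The differential $d\zeta_p$ has the properties claimed
for $d\Psi_p$. Since $\zeta(x)=r\,d\zeta_p(\nu)$ and $d\zeta_x=d\zeta_p+O(r)$, for a unit vector $v$ we get
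\[2\pi\,d\phi_x(v)=\im\frac{d\zeta_x(v)}{\zeta(x)}=\frac{\langle J\nu,v\rangle}{r}+O(1).\]
Comparing with the Tangent Plane Lemma~\ref{lem:tangent}, we find that away from $M$
\begin{equation}\label{eq:g}
\Psi=g\,\zeta,\qquad\text{where}\quad g=e^{2\pi i(\map-\phi)}\quad\text{and}\quad\|dg\|=O(|\ln r|).
\end{equation}

Take two points outside $M$ within distance $\varepsilon$ of a given point of $M$. Move both along their normal rays to the
tube $\{r=\varepsilon\}$, and join them there by a path of length $O(\varepsilon)$. Integrating $dg$ along these three arcs
shows that the values of $g$ at the two points differ by $O(\varepsilon|\ln\varepsilon|)$. Hence $g$ extends continuously
over $M$, with $|g|=1$.

At $p\in M$ the function $g$ is continuous and $\zeta$ vanishes, so $\Psi=g\zeta$ is differentiable and
$d\Psi_p=g(p)\,d\zeta_p$. Away from $M$ we have $d\Psi=g\,d\zeta+\zeta\,dg=g\,d\zeta+O(r|\ln r|)$. Thus $d\Psi$ is continuous.
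\end{proof}

\section{Level sets of $\map$ as Seifert hypersurfaces}\label{sec:seifert}

For any $t\in\R/\Z$ put $\Sigma_t=\map^{-1}(t)\cup M$. This is the preimage under $\Psi$ of the closed ray
$R_t=e^{2\pi it}[0,\infty)$.

\begin{proposition}\label{prop:boundary}
Near every point of $M$, the set $\Sigma_t$ is a $C^1$ hypersurface with boundary $M$. If $t\neq0$, then $\Sigma_t$ is compact.
\end{proposition}
\begin{proof}
Let $P$ be the nearest point projection onto $M$. By the Submersion Lemma~\ref{lem:submersion} and the inverse function
theorem, $(P,\Psi)$ is a $C^1$ diffeomorphism from a neighborhood of any $p\in M$ onto a neighborhood of $(p,0)$ in
$M\times\C$. In this chart $M$ becomes $M\times\{0\}$ and $\Sigma_t$ becomes $M\times R_t$.
The set $\Sigma_t$ is closed because $\Psi$ is continuous. For $t\neq0$ it is bounded by Lemma~\ref{lem:analytic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
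As a regular level set of an analytic map, $\map^{-1}(t)$ is an analytic hypersurface. By Proposition~\ref{prop:boundary} its
closure is $\Sigma_t$, and this is a compact $C^1$ submanifold with boundary $M$.

It remains to orient $\Sigma_t$. At points of $\map^{-1}(t)$ near $M$ we have $2\pi r\,d\map=\im(e^{-2\pi it}d\Psi)$. Hence the
unit normal $\nabla\map/\|\nabla\map\|$ extends continuously to the boundary. Its value at $p\in M$ is $J\nu$, where
$\nu\in N_p$ is the unit vector with $d\Psi_p(\nu)=e^{2\pi it}$, that is, the one pointing into $\Sigma_t$. Orient $\Sigma_t$
by putting this normal first. Since $(J\nu,-\nu)$ is a positive basis of $N_p$, the outward vector $-\nu$ induces the given
orientation of $M$.
\end{proof}

A compact $C^1$ hypersurface has finite volume, so part (c) is now proved for non-critical $t$, which is the case treated in
\cite[Section 8]{BDR}. For critical $t$ we use a standard property of analytic functions, see \cite[3.4.8]{Federer}.
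We include a proof.

\begin{lemma}\label{lem:zeros}
Let $F$ be a real analytic function near $a\in\R^m$, with $F(a)=0$, which does not vanish identically near $a$. Then
$Z=F^{-1}(0)$ has finite $(m-1)$--dimensional volume in some ball $B$ centered at $a$.
\end{lemma}
\begin{proof}
Let $k$ be the degree of the first non-zero homogeneous term of the Taylor series at $a$. This term is non-zero on each vector
of some basis. After a linear change of coordinates we may therefore assume that $\partial_1^kF,\ldots,\partial_m^kF$ have no
zeros in $B$. By Rolle's theorem, a line parallel to a coordinate axis meets $Z\cap B$ in at most $k$ points.

The set $Z\cap B$ is covered by the smooth hypersurfaces
$S_j=\{x\in B\colon \partial_1^{j-1}F(x)=0,\ \partial_1^jF(x)\neq0\}$, $1\le j\le k$. Let $Q_1,\ldots,Q_m$ be the projections
onto the coordinate hyperplanes. Their Jacobians on $S_j$ are the absolute values of the components of the unit normal, so they
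add up to at least $1$. The area formula gives
$\vol_{m-1}(Z\cap S_j)\le k\sum_l\vol_{m-1}Q_l(B)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Since $\Sigma_t$ is compact, it suffices to show that its volume is finite near each of its points. At points of $M$ this
follows from Proposition~\ref{prop:boundary}. Elsewhere apply Lemma~\ref{lem:zeros} to a local real lift of $\map-t$. The lift
does not vanish identically, because $\map$ is analytic on the connected set $\R^{n+2}\setminus M$ and tends to $0\neq t$ at
infinity.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Finally we show that $C^1$ cannot be replaced by $C^2$ in part (b).

\begin{proposition}\label{prop:sharp}
If $M\subset\R^3$ is the unit circle and $t\notin\{0,\frac12\}$, then $\Sigma_t$ is not a $C^2$ submanifold with boundary.
\end{proposition}
\begin{proof}
Use the notation of Section~\ref{sec:circle}, and the coordinate $\zeta=re^{2\pi i\phi}$ on the normal plane at $p$ given by
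$\xi(p)=e_1$. Then $J\xi(p)=-e_3$ and $\nu_3=-\sin2\pi\phi$. Taking the flat disk for $\Gamma$ shows that $\map=0$ on the ray
$\phi=0$. So $g(p)=1$ in \eqref{eq:g}, and $\phi\to t$ as we approach $p$ within $\map^{-1}(t)$.

Suppose $\Sigma_t$ is $C^2$. Near $p$ it meets the normal plane transversally, in a $C^2$ arc $\zeta(\tau)$, $\tau\ge0$, with
$\zeta(0)=0$ and $\zeta'(0)\neq0$. The function $\zeta(\tau)/\tau=\int_0^1\zeta'(q\tau)\,dq$ is $C^1$ and non-zero up to
$\tau=0$. Hence $r(\tau)$ and $\phi(\tau)$ are $C^1$, with $r'(0)>0$ and $\phi(0)=t$. For $\tau>0$ we have
\[\frac{\partial\map}{\partial r}\,r'+\frac{\partial\map}{\partial\phi}\,\phi'=0.\]
As $\tau\to0$ the second term stays bounded, since $\partial\map/\partial\phi\to1$ by the Tangent Plane
Lemma~\ref{lem:tangent}. The first term is unbounded by \eqref{eq:circle}, since $\sin2\pi t\neq0$. This is a contradiction.
\end{proof}

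\begin{thebibliography}{99}

\bibitem{Badran} M.~Badran, \emph{Harmonic maps to the circle with higher dimensional singular set}, arXiv:2411.14186.

\bibitem{BA} J.~Binysh and G.~P.~Alexander, \emph{Maxwell's theory of solid angle and the construction of knotted fields},
J. Phys. A \textbf{51} (2018), 385202; arXiv:1805.10358.

\bibitem{BDR} M.~Borodzik, S.~Dangskul and A.~Ranicki, \emph{Solid angles and Seifert hypersurfaces}, arXiv:1706.06405.

\bibitem{CM} D.~Cibotaru and L.~Mari, \emph{On linking numbers and Biot--Savart kernels}, arXiv:2509.02802.

\bibitem{Dee} S.~Dangskul, \emph{Construction of Seifert surfaces by differential geometry}, Ph.D. thesis, University of Edinburgh.

\bibitem{Erle} D.~Erle, \emph{Quadratische Formen als Invarianten von Einbettungen der Kodimension 2},
Topology \textbf{8} (1969), 99--114.

\bibitem{Federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

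\bibitem{Khesin} B.~Khesin, \emph{Symplectic structures and dynamics on vortex membranes},
Mosc. Math. J. \textbf{12} (2012), 413--434; arXiv:1201.5914.

\bibitem{Maxwell} J.~C.~Maxwell, \emph{A treatise on electricity and magnetism}, vol.~II, Clarendon Press, 1873, Articles 417--422.

\bibitem{Milnor} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Princeton University Press, 1968.

\bibitem{Seifert} H.~Seifert, \emph{\"Uber das Geschlecht von Knoten}, Math. Ann. \textbf{110} (1935), 571--592.

\bibitem{Shashikanth} B.~N.~Shashikanth, \emph{Vortex dynamics in $\R^4$}, J. Math. Phys. \textbf{53} (2012), 013103; arXiv:1110.2717.

\bibitem{SS} J.~Sok and J.~P.~Solovej, \emph{Spectral flow of Dirac operators with magnetic cable knot}, arXiv:1902.01428.

\end{thebibliography}

\end{document}
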